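# Convergence analysis of cycled vector extrapolation: the quadratic convergence problem for the vector ε-algorithm, MPE and RRE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vector ε-algorithm, minimal polynomial extrapolation and reduced rank extrapolation solve a fixed-point problem without derivatives, by computing a few iterates, extrapolating them and restarting. Since 1970, this *cycling* has been said to converge quadratically when the *depth* of the extrapolation is the degree of the minimal polynomial of the Jacobian with respect to the current error. The proofs have a gap, which was pointed out in 1987. Later results assume that the iterates remain uniformly nondegenerate.

We settle the question for these three methods. The classical assertion is false: for a smooth contraction of the plane, all three are trapped in spurious cycles from most starting points in arbitrarily small balls around the solution. We then show that only the choice of the depth is at fault. For every perturbed affine iteration, at least one extrapolant of depth at most the degree of the minimal polynomial has an error of the order of the perturbation. Selecting the depth by a computable indicator yields local q-quadratic convergence, with no assumption on the iterates or on the extrapolation coefficients.

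## 1 Introduction

Vector extrapolation estimates the limit of a sequence from a few of its terms. Three classical methods are the *vector ε-algorithm* (VEA) of Wynn [20], the *minimal polynomial extrapolation* (MPE) of Cabay and Jackson [3], and the *reduced rank extrapolation* (RRE) of Mešina [13] and Eddy [6]. For a nonlinear equation $x=F(x)$, they are usually run in cycles, each extrapolant being the starting point of the next cycle. In dimension one, this is Steffensen's method. Surveys can be found in [19, 9].

These methods are exact on affine maps, so one expects quadratic convergence. Brezinski [2] and Gekeler [7] stated this as a theorem for the VEA, and Skelboe [18] did so for MPE. Smith, Ford and Sidi [19], who also treated RRE, observed that the arguments are incomplete: nothing keeps the extrapolation under control as the iterates approach the solution. The results obtained since then assume such a control [10, 11, 17], and the quadratic convergence of RRE is still described as heuristic in 2026 [1].

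Chupin, Dupuy, Legendre and Séré [5] met a similar obstacle for the DIIS and the Anderson acceleration, and removed it by adapting the depth. Their idea is a dichotomy. Either the stored residuals are quantitatively independent, and the coefficients are bounded *a priori*, or they are nearly dependent, and the error has already dropped.

In the present work, we carry this idea over to vector extrapolation and obtain three results.

1. With the classical depth, none of the three methods is locally convergent in general, even for $\mathscr C^\infty$ contractions (Theorem 3.1).
2. For any affine iteration perturbed by errors of size $\eta$, some extrapolant is within $O(\eta)$ of the fixed point (Theorem 3.3).
3. With an adaptive depth, all three methods converge q-quadratically under the usual assumptions for Newton's method (Theorem 3.4).

The coefficient bound of [5] deteriorates as the independence threshold decreases, and this prevents quadratic convergence. The new point here is a bound that does not depend on the threshold. It holds at a depth where independence, measured against the size of the nonlinear terms, is just about to be lost.

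Section 2 recalls the methods and the existing theory. Section 3 states the results and then proves them.

## 2 Overview of vector extrapolation

### 2.1 Presentation

Let $|\cdot|$ be the Euclidean norm. Given a sequence $(x_n)$ in $\mathbb R^p$, set $u_n=x_{n+1}-x_n$. For a polynomial $f(w)=\sum_jf_jw^j$, set
$$\|f\|=\sum_j|f_j|,\qquad X_n(f)=\sum_jx_{n+j}f_j,\qquad U_n(f)=\sum_ju_{n+j}f_j .$$
Note that $X_n(wf)=X_{n+1}(f)$ and $U_n(f)=X_n((w-1)f)$. Each method defines an *extrapolant* $t_k$ of depth $k$, with $t_0=x_0$.

For **RRE**, $t_k=X_0(\gamma)$, where $\gamma$ minimises $|U_0(\gamma)|$ among real polynomials of degree at most $k$ with $\gamma(1)=1$.

For **MPE**, $t_k=X_0(\gamma)$ with $\gamma=q/q(1)$, where $q$ minimises $|U_0(q)|$ among real monic polynomials of degree $k$.

In both cases $t_k$ depends on $x_0,\dots,x_{k+1}$. We say that it is defined when the minimiser is unique and, for MPE, $q(1)\ne0$.

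For the **VEA**, $t_k=\varepsilon_{2k}^{(0)}$, where
$$\varepsilon^{(n)}_{-1}=0,\qquad \varepsilon^{(n)}_0=x_n,\qquad \varepsilon^{(n)}_{j+1}=\varepsilon^{(n+1)}_{j-1}+\big(\varepsilon^{(n+1)}_j-\varepsilon^{(n)}_j\big)^{-1},\tag{2.1}$$
and $v^{-1}=v/|v|^2$. It depends on $x_0,\dots,x_{2k}$.

Let $x_*$ be a fixed point of $F$ and $A=\mathrm DF(x_*)$. The classical scheme is the following.

> **Algorithm 1 (classical cycling).** Given $x^{(0)}$, for $i=0,1,\dots$:
> 1. Let $k$ be the degree of the minimal polynomial of $A$ with respect to $x^{(i)}-x_*$.
> 2. Set $x_0=x^{(i)}$ and compute the required iterates $x_{n+1}=F(x_n)$.
> 3. Set $x^{(i+1)}=t_k$.

The classical assertion is that Algorithm 1 converges locally and quadratically whenever $F$ is smooth and $I-A$ is invertible.

### 2.2 Relation of the VEA with a matrix extrapolation

Following McLeod [12], we represent vectors by matrices. Choose real symmetric matrices $\mathsf e_1,\dots,\mathsf e_p$ which anticommute and have square $I$. One may take $\mathsf e_i=\mathsf Z^{\otimes(i-1)}\otimes\mathsf X\otimes I^{\otimes(p-i)}$, with $\mathsf Z=\operatorname{diag}(1,-1)$ and $\mathsf X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

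When discussing the VEA, we identify $v$ with $\sum_iv_i\mathsf e_i$ and call such matrices *vectors*. Since $v^2=|v|^2I$, the operator norm of $v$ is $|v|$. A nonzero vector is invertible, and its inverse is the one used in (2.1). We allow matrix coefficients in $X_n(f)$ and $U_n(f)$, multiplying on the right.

Introduce the block matrices, with indices $0\le i,j<k$,
$$H_k=[u_{i+j}],\qquad H'_k=[u_{i+j+1}],\qquad D_k=H_k'-H_k,$$
and the block column $\mathbf u=[u_i]$. Consider the conditions
$$\deg\Gamma\le k,\qquad\Gamma(1)=I,\qquad U_i(\Gamma)=0\quad(0\le i<k).\tag{2.2}$$
With $\Gamma=I+(w-1)g$, they read $D_kg=-\mathbf u$. When $D_k$ is invertible, we set
$$t_k=X_0(\Gamma)=x_0-\mathbf u^\top D_k^{-1}\mathbf u.\tag{2.3}$$

By the next lemma, (2.3) extends $\varepsilon^{(0)}_{2k}$ continuously through accidental divisions by zero in (2.1). We take it as the definition of the VEA extrapolant. The lemma belongs to the known algebraic theory of the method (see [12, 15]), and we include a proof for completeness.

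**Lemma 2.1.**

*(i) If $D_k$ is invertible, then $t_k$ is a vector. It equals $\varepsilon^{(0)}_{2k}$ whenever (2.1) can be carried out.*

*(ii) Suppose that $H_k$ is invertible. Let $Q=\sum_jq_jw^j$ be the unique monic matrix polynomial of degree $k$ with $U_i(Q)=0$ for $i<k$. Then the sequence defined by*
$$u^\flat_n=u_n\quad(n<k),\qquad\sum_{j=0}^ku^\flat_{n+j}q_j=0\quad(n\ge0)$$
*consists of vectors, and $u_n^\flat=u_n$ for $n<2k$.*

*(iii) If moreover $Q(1)$ is invertible, then so is $D_k$, and $\Gamma=Q\,Q(1)^{-1}$.*

*Proof.* (i) By continuity, we may assume that the finitely many block Hankel matrices of first and second differences used below are invertible. Indeed, this is a polynomial nonvanishing condition on the data, and it holds for $x_n=\mathsf e_1/(n+1)$.

Let $\Gamma^n_k$ solve (2.2) for the sequence shifted by $n$. The matrix $\Gamma_k^n(0)$ is invertible, because $[u_{n+1+i+j}]_{i,j<k}$ is. Let $P^n_k$ be the polynomial of degree at most $k$ with $U_{n+i}(P^n_k)=I$ for $0\le i\le k$, and let $P^n_{-1}=0$. Set $E^n_{2k}=X_n(\Gamma^n_k)$ and $E^n_{2k+1}=P^n_k(1)$. We claim that
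$$\begin{aligned}
P^n_k-wP^{n+1}_{k-1}&=\Gamma^n_k\,(E^n_{2k+1}-E^{n+1}_{2k-1}),\\
w\Gamma^{n+1}_k-\Gamma^n_k&=(w-1)P^n_k\,(E^{n+1}_{2k}-E^n_{2k}),\\
wP^{n+1}_k-P^n_k&=\Gamma^n_{k+1}\,(E^{n+1}_{2k+1}-E^n_{2k+1}),\\
\Gamma^n_{k+1}-w\Gamma^{n+1}_k&=(w-1)P^n_k\,(E^n_{2k+2}-E^{n+1}_{2k}).
\end{aligned}$$
In the first and third lines, the left side satisfies the homogeneous conditions defining $\Gamma_k^n$ and $\Gamma_{k+1}^n$ respectively. It is therefore determined by its value at $1$. In the other two lines, the left side is $(w-1)g$ with $\deg g\le k$, and $U_{n+i}(g)=X_n((w-1)g)$ for all $i\le k$. This proves the claim.

Setting $w=0$ in each pair of lines gives $(E^n_{j+1}-E^{n+1}_{j-1})(E^{n+1}_j-E^n_j)=I$. This is (2.1), which preserves vectors.

(ii) For large real $w$, apply (i) to the sequence starting at $0$ with differences $u_nw^{-n-1}$. It shows that $\mathbf u^\top(wH_k-H_k')^{-1}\mathbf u$ is a vector. Hence so are its Laurent coefficients $\mathbf u^\top T^nJ_0$, where $T=H_k^{-1}H_k'$ and $J_0,\dots,J_{k-1}$ are the block columns of the identity.

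Now $T^jJ_0=J_j$ for $j<k$, and $\sum_{j\le k}T^jJ_0q_j=0$. These coefficients are therefore the $u_n^\flat$. The last claim follows from $U_i(Q)=0$ for $i<k$.

(iii) Let $g$ be a polynomial of degree less than $k$ with column coefficients, such that $D_kg=0$. Then $U_i((w-1)g)=0$ for $i<k$, so $(w-1)g=Q\xi$ for some column $\xi$. Taking $w=1$ gives $\xi=0$, and thus $g=0$. Finally, $QQ(1)^{-1}$ satisfies (2.2). ∎

### 2.3 Existing convergence theories in the nonlinear case

Near $x_*$, the iterates of a cycle differ from those of an affine iteration by $O(|x_0-x_*|^2)$. The arguments of [2, 7, 18] transfer this estimate to the extrapolant. However, the constant in this transfer depends on the direction of $x_0-x_*$. It is not controlled near directions where the degree of the minimal polynomial drops.

Jbilou and Sadok [10] proved quadratic convergence of MPE and RRE, assuming that the Gram determinants of the normalised differences stay away from zero along the run. Le Ferrand [11] used a comparable assumption for the topological ε-algorithm. Ortega and Rheinboldt [14] require points in uniformly general position for Steffensen-type methods. Sidi [17] analysed RRE under a uniform boundedness condition on the extrapolation. None of these conditions is deduced from properties of $F$.

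One can also bound the coefficients of RRE by penalising them, as Scieur, d'Aspremont and Bach do [16], but this changes the extrapolant. We know of no unconditional quadratic convergence theorem for the original extrapolants in dimension greater than one.

## 3 Classical and adaptive-depth cycling

### 3.1 Description of the algorithm

We keep the extrapolants unchanged and select one of them by means of an indicator. For any of the three methods, one may use
$$\omega_k=|F(t_k)-t_k|+|t_k-x_0|^2.\tag{3.1}$$
For MPE and RRE, one may instead use
$$\omega_k=|U_0(\gamma)|+\|\gamma\|\,|u_0|^2,\tag{3.2}$$
which needs no further evaluation of $F$. We set $\omega_k=+\infty$ when the expression is undefined.

> **Algorithm 2 (adaptive-depth cycling).** Given $x^{(0)}$, a maximal depth $K$ and $\tau\ge0$, for $i=0,1,\dots$:
> 1. Set $x_0=x^{(i)}$. Stop if $F(x_0)=x_0$.
> 2. For $k=0,\dots,K$, compute the required iterates $x_{n+1}=F(x_n)$, then $t_k$ and $\omega_k$. Leave this loop if $\omega_k\le\tau|u_0|^2$.
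> 3. Let $x^{(i+1)}$ be a computed $t_k$ with least $\omega_k$.

A cycle costs at most $K+1$ evaluations of $F$ for MPE and RRE with (3.2), and at most $3K$ for the VEA. The choice $K=p$, $\tau=0$ requires no information on the problem.

### 3.2 Failure of local convergence at the classical depth

**Theorem 3.1.** *Let $0<\lambda<\mu<1$, $A=\operatorname{diag}(\lambda,\mu)$ and $\delta>0$. There exist $F\in\mathscr C^\infty(\mathbb R^2,\mathbb R^2)$, radii $R_j\to0$, and pairs of distinct nonzero points $y_j,z_j$ ($j\ge2$), such that:*

*(i) $F(0)=0$, $\mathrm DF(0)=A$, and $\|\mathrm DF-A\|\le\delta$ on $\mathbb R^2$;*

*(ii) for each of MPE, RRE and the VEA, and for almost every $x^{(0)}$ with $R_j/j\le|x^{(0)}|\le R_j$, Algorithm 1 is well defined, always uses depth $2$, and generates*
$$x^{(0)},\ z_j,\ y_j,\ z_j,\ y_j,\ \dots$$

For $\delta<1-\mu$, the map $F$ is a global contraction. Yet the proportion of starting points in the ball of radius $R_j$ from which Algorithm 1 converges is at most $j^{-2}$. The classical assertion is thus false, and it remains false if a null set or a vanishing proportion of starting points is excluded.

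**Remark 3.2.** Analyticity does not restore a bound on one cycle of MPE or RRE. Take $F(a,b)=(\lambda a,\mu b+a^2)$ and $a\neq0$. Then
$$x_n=(a\lambda^n,\ \beta\mu^n+\kappa a^2\lambda^{2n}),\qquad \kappa=(\lambda^2-\mu)^{-1},\quad\beta=b-\kappa a^2.$$
For $\zeta\neq1$ close to $1$, let $\gamma=(w-\lambda)(w-\zeta)/((1-\lambda)(1-\zeta))$. The equation $U_0(\gamma)=0$ determines $b$, and $b=O(a^2)$ uniformly in $\zeta$. The vectors $u_0,u_1$ are then independent, and $b\ne0$ except for at most one $\zeta$. One finds $(I-A)t_2=(0,a^2\gamma(\lambda^2))$, which is unbounded as $\zeta\to1$.

### 3.3 Quadratic convergence at an adaptive depth

Let $A$ be a real $p\times p$ matrix, $\chi$ its monic minimal polynomial, and $m=\deg\chi\le p$. Let $F$ be defined on an open set containing $x_*$. We make two assumptions.

**Assumption 1.** The matrix $I-A$ is invertible.

**Assumption 2.** There is $L>0$ such that $|F(x)-x_*-A(x-x_*)|\le L|x-x_*|^2$ for all $x$ near $x_*$.

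The map $F$ need not be a contraction, and $A$ need not be diagonalisable. Our main estimate concerns arbitrary perturbations of an affine iteration and has no smallness condition.

**Theorem 3.3.** *Let Assumption 1 hold. Set $N=m+1$ for MPE and RRE, and $N=2m$ for the VEA. There is a constant $C$, depending only on $A$, with the following property. If $\eta>0$ and*
$$|x_{n+1}-x_*-A(x_n-x_*)|\le\eta\qquad(0\le n<N),\tag{3.3}$$
*then there is $k\in\{0,\dots,m\}$ such that $t_k$ is defined and*
$$|t_k-x_*|\le C\eta.$$
*For MPE and RRE, this depth can be chosen so that also $\|\gamma\|\le C$ and $|U_0(\gamma)|\le C\eta$.*

**Theorem 3.4.** *Let Assumptions 1 and 2 hold, and let $K\ge m$ and $\tau\ge0$. Run Algorithm 2 with any of the three methods and indicator (3.1), or with MPE or RRE and indicator (3.2). There are $r>0$ and $C>0$ such that, for every $x^{(0)}$ with $|x^{(0)}-x_*|\le r$, the run is well defined, converges to $x_*$ (possibly in finitely many cycles), and satisfies*
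$$|x^{(i+1)}-x_*|\le C\,|x^{(i)}-x_*|^2\qquad\text{in every cycle.}$$
*Moreover, there is $\tau_0$, depending only on $A$ and $L$, such that no cycle goes beyond depth $m$ when $\tau\ge\tau_0$.*

### 3.4 Proofs of the theorems

All extrapolants commute with translations, so we take $x_*=0$.

The proof of Theorem 3.3 follows the dichotomy of [5], with a threshold proportional to $\eta$. We look for a depth at which the differences are still independent above this threshold, while the next one is dependent up to $O(\eta)$. The coefficient polynomial must then be close to a divisor of $\chi$, and so it cannot be small at $1$.

For the VEA, nearly singular intermediate systems have to be skipped, as in look-ahead Padé algorithms [4]. Reducing a degree to a numerical rank is also the principle of [8].

#### 3.4.1 A preliminary lemma

In this subsection and the next, (3.3) holds with $N=m+1$. Then $u_n=A^nu_0+O(\eta)$ for $n\le m$. Hence there is $C_1\ge1$, depending only on $A$, such that all complex polynomials $f$ of degree at most $m$ satisfy
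$$|U_0(f)-f(A)u_0|\le C_1\eta\|f\|,\qquad|U_0(f)-(A-I)X_0(f)|\le\eta\|f\|.\tag{3.4}$$
We measure independence by $\sigma_0=+\infty$ and
$$\sigma_k=\min\{|U_0(f)|:\ f\text{ real},\ \deg f<k,\ \|f\|=1\}\qquad(1\le k\le m+1).$$
Taking $f=\chi/\|\chi\|$ gives $\sigma_{m+1}\le C_1\eta$.

**Lemma 3.5.** *There are $c\in(0,1]$ and $C_2\ge1$, depending only on $A$, with the following property. Let $0\le k\le m$, $M\ge C_1$ and $\sigma_k>C_2M\eta$. Then every real polynomial $g$ with $\deg g\le k$ and $|U_0(g)|\le M\eta\|g\|$ satisfies*
$$|g_k|\ge c\|g\|\qquad\text{and}\qquad|g(1)|\ge c\|g\|.$$

*Proof.* We may assume $k\ge1$ and $g\neq0$. Since $\sigma_k>M\eta$, the degree of $g$ is exactly $k$.

Choose $\theta\in(0,1)$ such that $\mathcal Z=\{z\in\mathbb C:\ |z-1|\le\theta\text{ or }|z|\ge1/\theta\}$ contains no eigenvalue of $A$. Then
$$\beta=\sup_{z\in\mathcal Z}\,(1+|z|)\,\|(A-zI)^{-1}\|<\infty.$$
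Suppose that $g=(w-z)h$ with $z\in\mathcal Z$. Using (3.4) and $\|g\|\le(1+|z|)\|h\|$, we get
$$|h(A)u_0|\le\frac{\beta}{1+|z|}\,2M\eta\|g\|\le2\beta M\eta\|h\|.$$
Thus $|U_0(h)|\le(2\beta+1)M\eta\|h\|$. The real or the imaginary part of $h$ has norm at least $\|h\|/2$, so $\sigma_k\le(4\beta+2)M\eta$. This is impossible if $C_2=4\beta+2$.

Therefore $g$ has no root in $\mathcal Z$. It follows that $\|g\|\le|g_k|(1+1/\theta)^k$ and $|g(1)|\ge|g_k|\theta^k$. We may take $c=(\theta^2/(1+\theta))^m$. ∎

#### 3.4.2 Proof of Theorem 3.3 for MPE and RRE

Set $M_j=C_1(C_2/c)^{m-j}$ for $-1\le j\le m$. Let $k$ be the largest integer in $\{0,\dots,m\}$ such that $\sigma_k>M_{k-1}\eta$. Then $\sigma_{k+1}\le M_k\eta$, by maximality if $k<m$, and by the bound on $\sigma_{m+1}$ if $k=m$. Choose a real polynomial $g$ with
$$\deg g\le k,\qquad\|g\|=1,\qquad|U_0(g)|\le M_k\eta.$$
Lemma 3.5 applies with $M=M_k/c$, because $C_2M=M_{k-1}$. In particular $|g_k|\ge c$ and $|g(1)|\ge c$.

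For MPE, the minimiser $q$ is unique because $\sigma_k>0$. Comparison with $g/g_k$ gives $|U_0(q)|\le M\eta\le M\eta\|q\|$. The lemma then yields $|q(1)|\ge c\|q\|\ge c$. So $\gamma$ is defined, $\|\gamma\|\le1/c$ and $|U_0(\gamma)|\le M\eta/c$.

For RRE, comparison with $g/g(1)$ shows that any minimiser satisfies $|U_0(\gamma)|\le M\eta\le M\eta\|\gamma\|$. The lemma yields $1=\gamma(1)\ge c\|\gamma\|$. The difference $f$ of two minimisers satisfies $U_0(f)=0$ and $f(1)=0$, so it vanishes by the same lemma.

In both cases, (3.4) gives $|(A-I)t_k|\le|U_0(\gamma)|+\eta\|\gamma\|\le(M+1)\eta/c$. Assumption 1 concludes the proof. ∎

#### 3.4.3 Proof of Theorem 3.3 for the VEA

Suppose that the statement is false. Then there is a sequence of data sets $(x_0,\dots,x_{2m},\eta)$ satisfying (3.3), along which
$$\min\{|t_k|/\eta:\ k\le m,\ t_k\text{ is defined}\}\to\infty.\tag{3.5}$$
The symbols $O$ and $o$ refer to this sequence, with all other indices fixed. We pass to subsequences freely.

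Extend each data set by $x_{n+1}=Ax_n$ for $n\ge2m$. This does not affect $t_0,\dots,t_m$. Since $\chi(A)=0$, we have, for every $n$,
$$X_n(\chi)=O(\eta),\qquad U_n(\chi)=O(\eta).\tag{3.6}$$
For matrix polynomials, set $\langle f,g\rangle=\sum_{i,j}f_i^\top u_{i+j}g_j$. Then
$$\langle g,f\rangle=\langle f,g\rangle^\top,\qquad\langle wf,g\rangle=\langle f,wg\rangle,\qquad\langle w^n,g\rangle=U_n(g).$$

When $H_k$ is invertible, let $Q$ be as in Lemma 2.1, and set
$$\sigma=\|H_k^{-1}\|^{-1},\qquad r_n=U_n(Q),\qquad\rho=\eta+\max_{n<m}\|r_n\|.$$
Call $k\le m$ *admissible* if $H_k$ is invertible and
$$\eta=o(\sigma),\qquad Q=O(1),\qquad\rho=O(\sigma).$$
By convention, $k=0$ is admissible, with $Q=I$ and $\sigma=+\infty$.

For admissible $k$, (3.6) gives $\sum_j\chi_jr_{n+j}=O(\eta)$. Since $\chi$ is monic of degree $m$, it follows that
$$r_n=O(\rho)\quad\text{for every }n.\tag{3.7}$$
Along a subsequence, either $\rho/\eta\to\infty$ or $\rho=O(\eta)$.

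**Case 1: if $\rho/\eta\to\infty$, a larger depth is admissible.** We may assume that $r_n/\rho$ converges for each $n<m$. At least one limit is nonzero. Let $\ell$ be the first index for which this happens. Since $r_n=0$ for $n<k$, we have $k\le\ell<m$. Set $k'=\ell+1$ and $d=k'-k$.

We first show that $\lim r_\ell/\rho$ is invertible. By Lemma 2.1(ii), the matrices $v_n=u_n-u_n^\flat$ are vectors, they vanish for $n<k$, and
$$r_n=v_{n+k}+\sum_{j<k}v_{n+j}q_j.$$
By induction, $v_{n+k}=o(\rho)$ for $n<\ell$. Hence $r_\ell=v_{\ell+k}+o(\rho)$. The limit is therefore a nonzero vector, and so it is invertible.

Next, consider the basis $1,\dots,w^{k-1},Q,\dots,w^{d-1}Q$. The change from the monomial basis is block unit triangular and bounded, so its inverse is bounded too. It transforms $H_{k'}$ by congruence into
$$\begin{pmatrix}H_k&B\\B^\top&S\end{pmatrix},\qquad B_{ij}=r_{i+j},\qquad S_{ij}=\sum_{h=0}^kq_h^\top r_{h+i+j}.$$
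All indices occurring in $B$ are less than $\ell$, so $B=o(\rho)$. Moreover $S=O(\rho)$, with
$$S_{ij}=o(\rho)\quad\text{if }i+j<d-1,\qquad S_{ij}=r_\ell+o(\rho)\quad\text{if }i+j=d-1.$$
Along a subsequence, $S/\rho$ thus tends to a block antitriangular matrix with invertible antidiagonal blocks.

Since $\rho=O(\sigma)$, we have $H_k^{-1}B=o(1)$ and $B^\top H_k^{-1}B=o(\rho)$. Block elimination shows that $H_{k'}$ is eventually invertible, with
$$H_{k'}^{-1}=O(1/\sigma+1/\rho)=O(1/\rho).$$
Denoting by primes the quantities at depth $k'$, we get $\rho=O(\sigma')$ and $\eta=o(\sigma')$.

Write $Q'=w^dQ+g$ with $\deg g<k'$. For $n<k'$, we have $U_n(g)=-r_{n+d}=O(\rho)$. Hence $g=O(1)$ and $Q'=O(1)$. Furthermore, for every $n$,
$$\sum_{h=0}^kq_h^\top U_{n+h}(g)=\langle w^nQ,g\rangle=\Big(\sum_ig_i^\top r_{n+i}\Big)^\top=O(\rho).$$
As $q_k=I$, induction gives $U_n(g)=O(\rho)$ for every $n$. Therefore $r_n'=r_{n+d}+U_n(g)=O(\rho)$, and $\rho'=O(\rho)=O(\sigma')$. The depth $k'$ is admissible.

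**Case 2: if $\rho=O(\eta)$, then $t_k=O(\eta)$.** Divide by the bounded monic polynomial $Q$:
$$\chi I=Qh+f,\qquad\deg f<k,\qquad h=O(1).$$
By (3.6) and (3.7),
$$U_i(f)=U_i(\chi)-\sum_jr_{i+j}h_j=O(\eta).$$
Hence $f=O(\eta/\sigma)=o(1)$, and $Q(1)h(1)=\chi(1)I+o(1)$. Assumption 1 gives $\chi(1)\ne0$, so $Q(1)$ is eventually invertible with bounded inverse.

By Lemma 2.1(iii), $t_k$ is defined and $\Gamma=QQ(1)^{-1}=O(1)$. Now
$$X_{n+1}(\Gamma)-X_n(\Gamma)=r_nQ(1)^{-1}=O(\eta),$$
so $X_n(\Gamma)=t_k+O(\eta)$ for every $n$. Consequently
$$\chi(1)\,t_k=\sum_n\chi_nX_n(\Gamma)+O(\eta)=\sum_jX_j(\chi)\Gamma_j+O(\eta)=O(\eta).$$

Starting from $k=0$, Case 1 can occur at most $m$ times. Case 2 then occurs, and this contradicts (3.5). ∎

#### 3.4.4 Proof of Theorem 3.4

Consider a cycle with $e=|x_0|$ small and nonzero. By Assumption 2, the iterates $x_0,\dots,x_{2K}$ are defined and are $O(e)$. They satisfy (3.3) with $\eta=O(e^2)$. By Assumption 1, $|u_0|$ is comparable to $e$.

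Theorem 3.3 provides a depth $k\le m$ with $t_k=O(e^2)$. For either indicator, this depth satisfies $\omega_k\le\tau_0|u_0|^2$, with $\tau_0$ depending only on $A$ and $L$. This proves the last claim of the theorem. It also shows that the selected extrapolant $t$ has an indicator
$$\omega\le\max(\tau,\tau_0)|u_0|^2=O(e^2).$$

With (3.1), we first get $|t-x_0|=O(e)$, so Assumption 2 applies at $t$. Then
$$|(I-A)t|\le|F(t)-t|+L|t|^2=O(e^2).$$
With (3.2), the identity $u_n=(A-I)x_n+O(e^2)$ for $n\le K$ gives
$$|(I-A)t|\le|U_0(\gamma)|+O(e^2)\|\gamma\|=O(\omega)=O(e^2).$$
In both cases $|t|\le Ce^2$, with $C$ independent of $x_0$. It remains to choose $r$ small enough that these estimates hold for $e\le r$ and $Cr\le1/2$. ∎

#### 3.4.5 Proof of Theorem 3.1

Let $e_1,e_2$ be the canonical basis. Here $\chi=(w-\lambda)(w-\mu)$, and Algorithm 1 uses depth $2$ exactly when both coordinates of $x^{(i)}$ are nonzero.

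We use the following fact twice. If $v,v'$ are nonzero vectors and $\alpha\ne\alpha'$ are real, the $2\times2$ block Hankel matrix of $\alpha^nv+\alpha'^nv'$ is invertible. Indeed, it is congruent to $\operatorname{diag}(v,v')$ through a Vandermonde matrix.

**Step 1: affine data.** Suppose that $x_n=z+A^n(x_0-z)$ for $n\le4$, and that both coordinates of $x_0-z$ are nonzero. Then $u_0,u_1$ are independent and $U_0(\chi)=0$, so $\gamma=\chi/\chi(1)$ for MPE and RRE. For the VEA, $H_2$ is invertible and $Q=\chi I$. All three methods give $t_2=z$.

**Step 2: a starting point with prescribed extrapolant.** Fix $a>0$, $R>0$ and $y=(R/2,R/2)$. For small $b>0$, set $z=(a,b)$ and
$$x_0=z,\quad x_1=Az,\quad x_2=A^2z,\quad x_3=Ax_2+\xi_2,\quad x_4=Ax_3+\xi_3.\tag{3.8}$$
We construct $\xi_2,\xi_3=O(b)$ such that $t_2=y$ for all three methods.

Let $\gamma$ be the quadratic polynomial with $\gamma(1)=1$, $\gamma(\lambda)=R/(2a)$ and $\gamma(\mu)=R/(2b)$. Then $X_0(\gamma)=y$. Its leading coefficient is $\gamma_2=R/(2b(\mu-1)(\mu-\lambda))+O(1)$. Set
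$$\xi_2=(I-A)y/\gamma_2=(\mu-1)(\mu-\lambda)\,b\,(1-\lambda,\,1-\mu)+O(b^2).\tag{3.9}$$
Then $U_0(\gamma)=(A-I)y+\gamma_2\xi_2=0$. Since $u_0,u_1$ are independent, MPE and RRE both give $t_2=y$.

For the VEA, put $\tilde x_n=x_n-y$. At $b=0$, we have $\tilde x_n=\lambda^nae_1-y$ for $n\le3$. So $[\tilde x_{i+j}]_{i,j<2}$ is invertible for small $b$. There is thus a unique monic quadratic matrix polynomial $q$ with
$$\sum_j\tilde x_{n+j}q_j=0\tag{3.10}$$
for $n=0,1$. Define $x_4$ by requiring (3.10) for $n=2$ as well. It is a vector, by Lemma 2.1(ii) applied to $(\tilde x_n)$ in place of $(u_n)$. It depends smoothly on $b$ and equals $\lambda^4ae_1$ at $b=0$, where $q=(w-1)(w-\lambda)I$. Hence $\xi_3=O(b)$.

We check that $H_2$ is invertible. We have $u_1=\lambda u_0+(\mu-\lambda)(\mu-1)be_2$ and $u_2=A^2u_0+\xi_2$. Therefore the Schur complement of $u_0$ in $H_2$ is
$$u_2-u_1u_0^{-1}u_1=(\mu-\lambda)^2(\mu-1)\,b\,e_2+\xi_2+O(b^2).$$
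It is a vector, by Lemma 2.1(ii) with $k=1$. By (3.9), its first coordinate is nonzero for small $b$, so it is invertible.

Taking differences in (3.10) now shows that $q=Q$. Suppose that $q(1)\xi=0$ for a nonzero column $\xi$. Then $q\xi=(w-1)g$ with $g\ne0$ and $\deg g\le1$, and (3.10) gives $U_0(g)=U_1(g)=0$. This contradicts the invertibility of $H_2$. So $Q(1)$ is invertible, and Lemma 2.1(iii) together with (3.10) gives $t_2=y$.

**Step 3: construction of $F$.** We set $F(x)=Ax+\sum_{j\ge2}G_j(x)$, with terms built inductively from $R_2=1$.

Given $R_j$, let $\psi$ be a smooth function which equals $1$ on
$$\Omega_j=\{\lambda^3R_j/(2j)\le|x|\le2R_j\}$$
and is supported in $\{\lambda^3R_j/(4j)\le|x|\le3R_j\}$. Choose $0<a\le\lambda^3R_j/(16j)$ so small that $\|\psi\,(I-A)z\|_{\mathscr C^j}\le2^{-j-1}\delta$ whenever $|z|\le2a$.

For $n=2,3$, let $\varphi_n$ be a smooth function equal to $1$ near $\lambda^nae_1$. Take it with compact support in $\{0<|x|<2a\}$, and vanishing near the other points $\lambda^iae_1$, $0\le i\le3$.

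Apply Step 2 with $R=R_j$, and call the resulting points $y_j$ and $z_j$. Choose $b\in(0,a)$ so small that
$$G_j=\psi\,(I-A)z_j+\varphi_2\xi_2+\varphi_3\xi_3$$
satisfies $\|G_j\|_{\mathscr C^j}\le2^{-j}\delta$ and takes the values $0,0,\xi_2,\xi_3$ at the points $x_0,\dots,x_3$ of (3.8). Finally, choose $R_{j+1}\le R_j/2$ so that the closed ball of radius $3R_{j+1}$ avoids these points and the support of $G_j$.

The series converges in every $\mathscr C^s$ norm, and each term vanishes near $0$. This proves (i).

On $\Omega_j$, we have $F(x)=z_j+A(x-z_j)$. If $R_j/j\le|x_0|\le R_j$, the points $A^nx_0+(I-A^n)z_j$ lie in $\Omega_j$ for $n\le3$. By Step 1, Algorithm 1 maps $x_0$ to $z_j$, unless a coordinate of $x_0$ or of $x_0-z_j$ vanishes. This excludes only four lines, and it does not exclude $y_j$. The iterates of $F$ from $z_j$ are those of (3.8), so Algorithm 1 maps $z_j$ to $y_j$ by Step 2. This proves (ii). ∎

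## 4 Conclusion

The classical quadratic convergence assertion for the VEA, MPE and RRE is false, so the gap in its proofs cannot be filled. The exact degree of the minimal polynomial counts components of the error that are no larger than the nonlinear terms, and extrapolating on them can destroy convergence. Once the depth is adapted, following the idea of [5], the original extrapolants converge q-quadratically without the nondegeneracy conditions of earlier work. To our knowledge, this is the first such theorem for these methods in arbitrary dimension.

Some questions are not addressed here. Our constant for the VEA is not explicit. We have not treated the topological ε-algorithm, which depends on an auxiliary vector. Finally, the map of Theorem 3.1 is not analytic, and we do not know whether Algorithm 1 converges from most nearby starting points when $F$ is analytic.

## References

[1] P. Benner, P. den Boef, P. Kürschner, X. Liu and J. Saak. Reduced rank extrapolation for multi-term Sylvester equations. arXiv:2603.12979, 2026.

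[2] C. Brezinski. Application de l'ε-algorithme à la résolution des systèmes non linéaires. *C. R. Acad. Sci. Paris Sér. A*, 271:1174–1177, 1970.

[3] S. Cabay and L. W. Jackson. A polynomial extrapolation method for finding limits and antilimits of vector sequences. *SIAM J. Numer. Anal.*, 13:734–752, 1976.

[4] S. Cabay and R. Meleshko. A weakly stable algorithm for Padé approximants and the inversion of Hankel matrices. *SIAM J. Matrix Anal. Appl.*, 14:735–765, 1993.

[5] M. Chupin, M.-S. Dupuy, G. Legendre and É. Séré. Convergence analysis of adaptive DIIS algorithms with application to electronic ground state calculations. arXiv:2002.12850, 2020.

[6] R. P. Eddy. Extrapolating to the limit of a vector sequence. In *Information Linkage between Applied Mathematics and Industry*, pages 387–396. Academic Press, 1979.

[7] E. Gekeler. On the solution of systems of equations by the epsilon algorithm of Wynn. *Math. Comp.*, 26:427–436, 1972.

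[8] P. Gonnet, S. Güttel and L. N. Trefethen. Robust Padé approximation via SVD. *SIAM Rev.*, 55:101–117, 2013.

[9] K. Jbilou. A survey of scalar and vector extrapolation. arXiv:2602.01301, 2026.

[10] K. Jbilou and H. Sadok. Some results about vector extrapolation methods and related fixed-point iterations. *J. Comput. Appl. Math.*, 36:385–398, 1991.

[11] H. Le Ferrand. The quadratic convergence of the topological epsilon algorithm for systems of nonlinear equations. *Numer. Algorithms*, 3:273–284, 1992.

[12] J. B. McLeod. A note on the ε-algorithm. *Computing*, 7:17–24, 1971.

[13] M. Mešina. Convergence acceleration for the iterative solution of the equations $X=AX+f$. *Comput. Methods Appl. Mech. Engrg.*, 10:165–173, 1977.

[14] J. M. Ortega and W. C. Rheinboldt. *Iterative Solution of Nonlinear Equations in Several Variables*. Academic Press, 1970.

[15] A. Salam. An algebraic approach to the vector ε-algorithm. *Numer. Algorithms*, 11:327–337, 1996.

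[16] D. Scieur, A. d'Aspremont and F. Bach. Regularized nonlinear acceleration. *Math. Program.*, 179:47–83, 2020.

[17] A. Sidi. A convergence study for reduced rank extrapolation on nonlinear systems. *Numer. Algorithms*, 84:957–982, 2020.

[18] S. Skelboe. Computation of the periodic steady-state response of nonlinear networks by extrapolation methods. *IEEE Trans. Circuits Syst.*, 27:161–175, 1980.

[19] D. A. Smith, W. F. Ford and A. Sidi. Extrapolation methods for vector sequences. *SIAM Rev.*, 29:199–233, 1987.

[20] P. Wynn. Acceleration techniques for iterated vector and matrix problems. *Math. Comp.*, 16:301–322, 1962.
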